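\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathfrak K}}
\def\T{{\mathfrak t}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fz{{\mathfrak z}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\Hq{{\mathcal H}^{\rm Q}}
\def\bks{{\rm BKS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{On the Unitarity of the BKS Pairing for Invariant K\"ahler Polarizations
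on the Cotangent Bundle of a Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Florentino, Matias, Mour\~ao and Nunes proved that the Blattner-Kostant-Sternberg (BKS) pairing map is unitary along a one-parameter family of K\"ahler polarizations of $T^*K$, where $K$ is a compact Lie group. We enlarge that family to an infinite-dimensional convex cone of $K\times K$-invariant K\"ahler polarizations, depending on Planck's constant, on which every BKS pairing map is an explicit scalar multiple of a unitary composition of coherent state transforms. The cone is shown to be maximal. We also prove converses to the original theorem. Along the ray generated by an invariant convex Hamiltonian, the pairing maps are exactly unitary if and only if the Hamiltonian is quadratic. For semisimple $K$, we determine all invariant Mabuchi geodesics along which they are unitary up to scale for every value of Planck's constant. For simple $K$, only the original family remains.
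\end{abstract}

\newpage

\tableofcontents

\section{Introduction}

Let $K$ be a compact connected Lie group, with Lie algebra $\K$ of dimension $n$. Left translations and an invariant inner product identify $T^*K$ with $K\times\K$. Florentino, Matias, Mour\~ao and Nunes \cite{FMMN1,FMMN2} studied the half-form quantization of $T^*K$ in the complex structures pulled back from $K_\C$ by $(x,Y)\mapsto xe^{isY}$, $s>0$. The main theorem of \cite{FMMN2} says that the Blattner-Kostant-Sternberg (BKS) pairing map between any two of these quantizations is unitary, is a composition of Hall's coherent state transforms (CST) \cite{Ha1}, and is the parallel transport of the quantum connection. The case $s=0$ of the vertical polarization is due to Hall \cite{Ha2}.

This family is one ray in an infinite-dimensional cone $\cM$ of invariant K\"ahler polarizations. They are defined by the maps
\be\label{psi}
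\psi_f:T^*K\to K_\C,\qquad \psi_f(x,Y)=xe^{i\nabla f(Y)},
\ee
where the \emph{potential} $f$ is an $\Ad$-invariant function on $\K$ with strictly convex real part (see definition \ref{adm}). The ray of \cite{FMMN2} is $f=s|Y|^2/2$, and $f=0$ is the vertical polarization. Line segments of real potentials are Mabuchi geodesics \cite{BHKMN}. We write $B_{fg}$ for the BKS pairing map from the quantization defined by $g$ to the one defined by $f$.

To our knowledge, unitarity on families in $\cM$ has been established only for quadratic potentials. Huebschmann \cite{Hu} derived it from Kirillov's character formula, and Lempert and Sz\H{o}ke \cite{LS} proved flatness of the quantum connection for complex $s$. The closest work is that of Kirwin, Mour\~ao and Nunes \cite{KMN1,KMN2}. They quantized $T^*K$ along the rays generated by general convex functions, and constructed generalized CSTs of heat operator type which are unitary asymptotically, and exactly so in the quadratic case. In the present paper we determine how far the theorem of \cite{FMMN2} extends in $\cM$.

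Fix Planck's constant $\hbar>0$ and let $\Gamma$ be the weight lattice of $K$, in a Cartan subalgebra $\T$. Consider the infinite-dimensional convex cone
\be\label{cone}
\cP=\{f\in\cM:\ \text{the Hessian of } f|_\T \text{ is } \hbar\Gamma\text{-periodic}\}.
\ee
In theorem \ref{periodic} we prove that, for all $f,g\in\cP\cup\{0\}$,
$$
B_{fg}=c(f,g)\,U_f\circ U_g^{-1},
$$
where $U_f$ is a unitary CST and $c(f,g)$ is an explicit scalar, equal to $1$ for quadratic potentials. It follows that the BKS connection is projectively flat over $\cP$. In theorem \ref{maximal} we show that $\cP$ is maximal: a potential whose pairing with every member of $\cP$ is unitary up to scale belongs to $\cP$.

Two features of this extension are absent from \cite{FMMN2}, namely the scalar $c(f,g)$ and the dependence of the family on $\hbar$. Section \ref{s4} shows that neither can be avoided. By theorem \ref{rays}, for a real potential $h$ and a single value of $\hbar$, the maps $B_{sh,s'h}$ are all unitary if and only if $h$ is quadratic. Finitely many values of $s$ would not suffice (proposition \ref{finite}). In theorem \ref{geod} we classify the Mabuchi geodesics along which the pairing maps are unitary up to scale for every $\hbar$. This covers all geodesic segments when the center of $K$ has dimension at most one, and all geodesic rays for every $K$. If $\K$ is simple, every nonconstant such geodesic lies in the family of \cite{FMMN2}. On a ray through the vertical polarization one pair already suffices (theorem \ref{pair}), which gives a converse to Hall's theorem. The cases that remain open are listed at the end of the paper.

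All the proofs start from a formula for the pairing as a Laplace integral over $\K$, obtained from Kirillov's formula as in \cite{Hu}. The same integral is the normalizing constant of the saddlepoint approximation in statistics, whose exactness in one variable was studied in \cite{Dan,BJ}. The difficulty here is that, for fixed $\hbar$, quantization sees this integral only on a discrete set of adjoint orbits.

For other related works, see \cite{KMN3} on the non-unitarity of the BKS pairing for compact toric manifolds, \cite{Sz} on projective flatness for symmetric spaces, and \cite{DHK} on the CST in complex time.

\section{The BKS pairing for invariant K\"ahler polarizations}

As in \cite{FMMN2}, the inner product $(\cdot\,,\cdot)$ on $\K$ gives $K$ unit volume, $\theta$ is the canonical 1-form, $\omega=-d\theta$, and $\epsilon=dx\,dY$ is the Liouville measure. We extend inner products complex bilinearly. Weights are regarded as elements of $\T$, so that $e^{iY}$ acts on a vector of weight $\lambda$ by $e^{(\lambda,Y)}$. Let $r=\dim\T$, let $W$ be the Weyl group and let $\rho$ be half the sum of the positive roots. For $Y\in\T$, put
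$$
P(Y)=\prod_{\alpha>0}(\alpha,Y),\qquad
\eta(Y)=\prod_{\alpha>0}\frac{\sinh(\alpha,Y)}{(\alpha,Y)},
$$
and extend $\eta$ to an invariant entire function on $\K_\C$. Finally, let
$$
\Lambda=\{\hbar(\lambda+\rho):\ \lambda\in\Gamma\ \text{dominant}\}.
$$
The points of $\Lambda$ are regular, and $\Lambda-\Lambda=\hbar\Gamma$.

\subsection{Potentials and their Laplace integrals}

We write $f''$ for the Hessian of $f$. ``Quadratic'' means polynomial of degree at most two. A measure is \emph{tempered} if the mass of the ball of radius $R$ about $0$ grows at most polynomially in $R$.

\begin{definition}\label{adm}
A smooth complex function $f$ on a Euclidean space $V$ is \emph{admissible} if $h=\re f$ satisfies
$$
h''>0,\qquad h(Y)\geq c|Y|^p-C,\qquad -Ch''\leq\im f''\leq Ch''
$$
for some $c,C>0$ and $p>1$. A \emph{potential} is an $\Ad$-invariant admissible function on $\K$. The convex cone of potentials is denoted by $\cM$.
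\end{definition}

In particular, $\tau h\in\cM$ whenever $h$ is smooth, invariant and uniformly convex and $\re\tau>0$. For admissible $f$ on a space $V$ of dimension $n$, and $\mu\in V$, define
\begin{align}
D_f(\mu,Y)&=f(\mu)-f(Y)-(\nabla f(Y),\mu-Y),\nonumber\\
Z(f;\mu)&=(2\pi)^{-n/2}\int_V e^{-D_f(\mu,Y)}\sqrt{\det f''(Y)}\,dY.\label{Z}
\end{align}
Here $\sqrt{\det}$ is the continuous branch, on symmetric matrices with positive definite real part, which is positive on real matrices. The function $Z(f;\cdot)$ does not depend on the inner product, and is unchanged when an affine function is added to $f$. It is multiplicative under direct sums, and equals $1$ if $f$ is quadratic. We set $Z(0;\mu)=1$.

\begin{lemma}\label{basic}
Let $h$ be real and admissible, with Legendre transform $\varphi$. Then $Y\mapsto X=\nabla h(Y)$ is a diffeomorphism of $V$, $\varphi(X)/|X|\to\infty$ as $|X|\to\infty$, and
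\be\label{Dphi}
D_h(\mu,Y)=\varphi(X)-(\mu,X)+h(\mu).
\ee
The image $m_h$ of the measure $\sqrt{\det h''}\,dY$ under $\nabla h$ is tempered.
\end{lemma}

\begin{proof}
The first assertions are standard, since $h$ is finite and superlinear and $h''>0$. The lower bound on $h$ gives a polynomial upper bound on $\varphi$ and hence, by convexity, on $|\nabla\varphi|$. Since $dm_h=\sqrt{\det\varphi''}\,dX$, the Cauchy-Schwarz inequality gives, for every ball $O$,
\be\label{CS}
m_h(O)^2\leq {\rm vol}(O)\,{\rm vol}(\nabla\varphi(O)).
\ee
Thus $m_h$ is tempered.
\end{proof}

For admissible $f$ we have $|\det f''|\leq C\det\re f''$. So (\ref{Z}) converges absolutely, even after inserting a polynomial in $Y$. For real $h$, the function $s\mapsto Z(sh;\mu)$ is positive and real analytic on $(0,\infty)$. By Laplace's method, as $s\to\infty$ it has an asymptotic expansion in powers of $1/s$ with leading term $1$.

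\subsection{The quantum Hilbert spaces and the pairing map}

If $f$ is smooth and invariant and $Y\in\T$ is regular, then $\nabla f(Y)\in\T$. By equivariance of $\nabla f$, the Hessian $f''(Y)$ is block diagonal:
\be\label{blocks}
f''(Y)=(f|_\T)''(Y)\ \text{ on }\T,\qquad
f''(Y)=\frac{(\alpha,\nabla f(Y))}{(\alpha,Y)}\ \text{ on the root plane of }\alpha .
\ee

For a real potential $h$, the map $\psi_h$ of (\ref{psi}) is a diffeomorphism, and the complex structure that it induces is K\"ahler for $\omega$; see \cite{KMN1} and \cite[Section 2.3]{BHKMN}, where this is also credited to Neeb. The same then holds for every $f\in\cM$, because $\psi_f$ is the composition of $\psi_{\re f}$ with the Hamiltonian diffeomorphism $(x,Y)\mapsto(xe^{-\nabla\im f(Y)},Y)$. The pull-back by $\psi_f$ of the Maurer-Cartan form of $K_\C$ is
\be\label{frame}
e^{-i\ad\nabla f}\,x^{-1}dx+\frac{1-e^{-i\ad\nabla f}}{\ad\nabla f}\,f''\,dY .
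\ee
In particular, the polarization determines $f$ up to an affine function. Let $\Omega_f$ be the wedge product of the components of (\ref{frame}) in an orthonormal basis.

The inner product of (\ref{frame}) with $Y$ is $\theta+i\,d\kappa_f$, where $\kappa_f=(Y,\nabla f)-f$. Hence $e^{-\kappa_f/\hbar}$ is a holomorphic section of the trivial prequantum bundle with connection $d+i\theta/\hbar$. The quantum Hilbert space is therefore
$$
\Hq_f=\left\{\sigma=(F\circ\psi_f)\,e^{-\kappa_f/\hbar}\sqrt{\Omega_f}:\
F\text{ holomorphic on }K_\C,\ \|\sigma\|<\infty\right\},
$$
where the inner product is the case $f=g$ of the BKS pairing
$$
\langle a\sqrt{\Omega_f},\,a'\sqrt{\Omega_g}\rangle^{\bks}
=\int_{T^*K}\bar a\,a'\,
\sqrt{\frac{\bar\Omega_f\wedge\Omega_g}{(2i)^n(-1)^{n(n-1)/2}\,\epsilon}}\ \epsilon .
$$

Put $k=(\bar f+g)/2$. At a regular $Y\in\T$, the determinant which computes $\bar\Omega_f\wedge\Omega_g$ from (\ref{frame}) splits into blocks. The Cartan subalgebra contributes $\det(2i(k|_\T)'')$, and a root $\alpha$ contributes
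$i\big(e^{(\alpha,\nabla\bar f)}-e^{-(\alpha,\nabla g)}\big)/(\alpha,Y)$. Using (\ref{blocks}), we find that the square root in the pairing is
\be\label{density}
\sqrt{\det k''}\ \eta(\nabla k).
\ee
This is the branch which is continuous in $(f,g)$ and positive for $f=g$.

Let $R^\lambda$ be the irreducible representation of highest weight $\lambda$, with dimension $d_\lambda$ and character $\chi_\lambda$. Let $\sigma^\lambda_{f,ij}$ be the section corresponding to $F=R^\lambda_{ij}$. The pairings of such sections converge absolutely by lemma \ref{basic}, since $\re\kappa_f$ is superlinear in $\nabla\re f$. By the Peter-Weyl theorem for the action of $K\times K$, they form an orthogonal basis of $\Hq_f$.

Following \cite{FMMN2}, we take $\Hq_0=L^2(K,(\pi\hbar)^{n/2}dx)\sqrt{\Omega_0}$. Its basis vectors $\sigma^\lambda_{0,ij}$ are paired with those of $\Hq_f$ by the integral above.

\begin{proposition}\label{formula}
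Let $f,g\in\cM\cup\{0\}$ and $\mu=\hbar(\lambda+\rho)$. Then
$$
\langle\sigma^\lambda_{f,ij},\sigma^{\lambda'}_{g,i'j'}\rangle^{\bks}
=\frac{\delta_{\lambda\lambda'}\delta_{ii'}\delta_{jj'}}{d_\lambda}\,
(\pi\hbar)^{n/2}\,e^{(\bar f+g)(\mu)/\hbar}\,Z\Big(\frac{\bar f+g}{\hbar};\mu\Big).
$$
Moreover, for $k\in\cM$ and regular $\mu\in\T$,
\be\label{cartan}
Z(k;\mu)=(2\pi)^{-r/2}\int_\T e^{-D_k(\mu,Y)}\,\frac{P(Y)}{P(\mu)}\,\sqrt{\det(k|_\T)''}\,dY.
\ee
\end{proposition}

\begin{proof}
The case $f=g=0$ is Schur orthogonality. Otherwise, integrate over $K$ and then average over adjoint orbits. With $k=(\bar f+g)/2$, the pairing becomes the product of the Kronecker symbols with
$$
\frac1{d_\lambda^2}\int_\K\chi_\lambda(e^{2i\nabla k})\,\eta(\nabla k)\,e^{-2\kappa_k/\hbar}\sqrt{\det k''}\,dY.
$$
Kirillov's character formula states that, for $X\in\K_\C$,
\be\label{kirillov}
\chi_\lambda(e^{2iX})\,\eta(X)=d_\lambda\int_Ke^{2(\Ad_x(\lambda+\rho),X)}dx.
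\ee
By invariance, we may thus replace $\chi_\lambda\,\eta$ by $d_\lambda e^{2(\mu,\nabla k)/\hbar}$. The first formula follows, since $(\mu,\nabla k)-\kappa_k=k(\mu)-D_k(\mu,Y)$.

For (\ref{cartan}), we use Weyl's integration formula, which has density $P(Y)^2$, together with the identity $\sqrt{\det k''}=\sqrt{\det(k|_\T)''}\,P(\nabla k)/P(Y)$ and Harish-Chandra's formula
$$
P(\mu)P(X)\int_Ke^{(\Ad_x\mu,X)}dx={\rm const}\sum_{w\in W}\det(w)\,e^{(w\mu,X)}.
$$
The $|W|$ terms have equal integrals, which gives (\ref{cartan}) up to a constant depending only on $K$. Next,
\be\label{mean}
\sum_{w\in W}P(\mu+wz)=|W|\,P(\mu),\qquad z\in\T.
\ee
Indeed, the left side is an anti-invariant polynomial in $\mu$, hence divisible by $P$, and its leading term is $|W|P$. Taking $k=|Y|^2/2$ and using (\ref{mean}) determines the constant.
\end{proof}

The pairing map $B_{fg}$ is defined on the span of the $\sigma^\lambda_{g,ij}$ by $\langle\sigma,\sigma'\rangle^{\bks}=\langle\sigma,B_{fg}\sigma'\rangle$. We call it \emph{unitary up to scale} if it extends to a scalar multiple of a unitary map $\Hq_g\to\Hq_f$. We allow the scalar to vanish, which cannot happen for real potentials.

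\begin{corollary}\label{criterion}
The map $B_{fg}$ is unitary up to scale if and only if
\be\label{ratio}
\frac{|Z((\bar f+g)/\hbar;\mu)|^2}{Z(2\re f/\hbar;\mu)\,Z(2\re g/\hbar;\mu)}
\ee
is independent of $\mu\in\Lambda$. It is unitary if and only if (\ref{ratio}) equals $1$ on $\Lambda$.
\end{corollary}

\begin{proof}
By proposition \ref{formula}, $B_{fg}$ sends $\sigma^\lambda_{g,ij}$ to a multiple of $\sigma^\lambda_{f,ij}$ and multiplies its squared norm by (\ref{ratio}).
\end{proof}

\section{Unitarity for periodic potentials and the CST}

In this section $\hbar$ is fixed. The restriction to $\T$ of an element of the cone $\cP$ of (\ref{cone}) has the form $q+u$, where $q$ is quadratic, $u$ is $\hbar\Gamma$-periodic, and both are $W$-invariant. The Hessian of $q$ is the mean of the periodic Hessian.

Conversely, every smooth function $q+u$ of this form with $\re(q+u)''>0$ defines an element of $\cP$. Its invariant extension to $\K$ is smooth by \cite{Dad}. The extension is admissible, with uniformly convex real part, because the quotient in (\ref{blocks}) is an average of second derivatives of $q+u$ in the direction of $\alpha$.

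\subsection{The BKS pairing map and its associated connection}

\begin{theorem}\label{periodic}
For $k\in\cP\cup\{0\}$, the number $Z(k)=Z(k;\mu)$ is independent of $\mu\in\Lambda$. For $f\in\cP\cup\{0\}$, the formula
\be\label{U}
U_f\,\sigma^\lambda_{0,ij}=Z(2\re f/\hbar)^{-1/2}\,e^{-f(\hbar(\lambda+\rho))/\hbar}\,\sigma^\lambda_{f,ij}
\ee
defines a unitary map $U_f:\Hq_0\to\Hq_f$. For $f,g\in\cP\cup\{0\}$,
\be\label{main}
B_{fg}=c(f,g)\,U_f\circ U_g^{-1},\qquad
c(f,g)=\frac{Z((\bar f+g)/\hbar)}{\sqrt{Z(2\re f/\hbar)\,Z(2\re g/\hbar)}}.
\ee
The scalar $c(f,g)$ is positive if $f,g$ are real, and equals $1$ if they are quadratic.
\end{theorem}

\begin{proof}
For $\mu\in\Lambda$, the matrix $H(z)=(k|_\T)''(\mu+z)$ does not depend on $\mu$. Since $w\rho-\rho$ lies in the root lattice, we have $w\mu-\mu\in\hbar\Gamma$, and so $H(wz)=wH(z)w^{-1}$. Therefore $\det H(z)$ and
$$
D_k(\mu,\mu+z)=\int_0^1t\,(H(tz)z,z)\,dt
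$$
are $W$-invariant functions of $z$ which do not depend on $\mu$. Put $Y=\mu+z$ in (\ref{cartan}) and average over $W$. By (\ref{mean}), the factor $P(\mu+z)/P(\mu)$ is replaced by $1$. This proves the first assertion, and the others follow from proposition \ref{formula}.
\end{proof}

The periodic part of $f$ is constant on $\Lambda$, so the exponential in (\ref{U}) is a heat operator. For instance, if $f|_\T=\tau|Y|^2/2+u$, it is a constant multiple of $e^{\tau\hbar\Delta/2}$. Thus $U_f$ is Hall's CST at time $\tau\hbar$, followed by pull-back by $\psi_f$ and multiplication by a constant times $e^{-\kappa_f/\hbar}\sqrt{\Omega_f}$. For real $\tau$ and $u=0$, we recover the theorem of \cite{FMMN2}.

As in \cite{FMMN2}, the pairing defines a connection $\delta^{\bks}$ over any smooth finite-dimensional family in $\cP$, by
$\langle\sigma_f,\delta^{\bks}\sigma'\rangle=d_g|_{g=f}\langle\sigma_f,\sigma'_g\rangle^{\bks}$.

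\begin{corollary}
The connection $\delta^{\bks}$ is projectively flat over $\cP$. Its parallel transport along a path from $g$ to $f$ is $U_f\circ U_g^{-1}$ times a phase, and the phase is $1$ for paths of real potentials.
\end{corollary}

\begin{proof}
By (\ref{main}), in the trivialization given by the $U_f$ the connection form is the scalar $d_g|_{g=f}\,c(f,g)$. Since $Z$ is holomorphic in $k$, its value on a tangent vector $\dot f$ is $\frac i\hbar(d\log Z)_{2\re f/\hbar}(\im\dot f)$. This is imaginary, and it vanishes for real $\dot f$.
\end{proof}

\subsection{Maximality of the periodic cone}

\begin{theorem}\label{maximal}
Let $f\in\cM$. If $B_{gf}$ is unitary up to scale for every $g\in\cP$, then $f\in\cP$. If $f$ is real, it is enough to assume this for real $g$.
\end{theorem}

In order to prove the theorem, we first turn its hypothesis into a pointwise condition. Put $k=f/\hbar$. For $\mu\in\Lambda$, $w\in W$ and $z\in\T$, let $S_{\mu w}(z)$ be the Hessian of $z\mapsto k(\mu+wz)$, and let
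$$
a_{\mu w}(z)=e^{-D_k(\mu,\mu+wz)}\,\frac{P(\mu+wz)}{P(\mu)}.
$$

\begin{lemma}\label{atoms}
Under the hypothesis of theorem \ref{maximal}, for all $z$ in a dense open subset of $\T$, the measure $\sum_{w}a_{\mu w}(z)\,\delta_{S_{\mu w}(z)}$ on the space of complex symmetric matrices is independent of $\mu\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $\mu,\mu'\in\Lambda$. We first show that
\be\label{equalZ}
Z(k+g;\mu)=Z(k+g;\mu')\qquad\text{for all real }g\in\cP.
\ee
Consider the two functions of $\zeta$ obtained by replacing $g$ with $g+\zeta|Y|^2/2$. Since $g$ is uniformly convex, we have
$$
|\det(k''+g''+\zeta)|\leq C(1+|\zeta|)^n\det\re(k''+g'').
$$
So both functions are holomorphic for $\re\zeta>0$ and continuous at $\zeta=0$. By Laplace's method, they tend to $1$ as $\zeta\to+\infty$. By corollary \ref{criterion} their moduli are proportional, so they are equal. If $f$ is real, the functions are positive for $\zeta>0$, and real $\zeta$ suffices. This proves (\ref{equalZ}).

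Let $\widetilde W$ be the group generated by $W$ and the translations by $\hbar\Gamma$. If $u$ is a smooth real $\widetilde W$-invariant function with small $C^2$ norm, then $|Y|^2/2+u(Y-\hbar\rho)$ defines an element $g\in\cP$. By (\ref{cartan}), averaged over $W$, equation (\ref{equalZ}) reads
\be\label{test}
\int_\T e^{-|z|^2/2+u(z)-(z,\nabla u(z))}\,\Psi(z,1+u''(z))\,dz=0,
\ee
where
$$
\Psi(z,A)=\sum_w a_{\mu w}(z)\sqrt{\det(A+S_{\mu w}(z))}
-\sum_w a_{\mu' w}(z)\sqrt{\det(A+S_{\mu' w}(z))}.
$$
The integrand in (\ref{test}) is $W$-invariant.

Let $O$ be a closed ball whose $\widetilde W$-translates are disjoint. The interiors of such balls cover a dense open set. For any vector $p$ near $0$ and any real symmetric matrix $A$ near $1$, we can choose $u$ equal to $(p,z)+\frac12((A-1)z,z)$ on $O$. We now use the oscillating variations familiar from the Legendre-Hadamard condition. Add to $u$ the $\widetilde W$-invariant extension of
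$$
\varepsilon N^{-2}\chi(z)\cos\big(N(\xi,z)\big),
$$
where $\chi$ is a smooth real function supported in $O$ and $0\neq\xi\in\T$. As $N\to\infty$, this term and its gradient tend to zero, and its Hessian is $-\varepsilon\chi\cos(N(\xi,z))\,\xi\otimes\xi+O(1/N)$. Let $N\to\infty$ in (\ref{test}), which averages over the phase of the cosine, and then differentiate twice at $\varepsilon=0$. Writing $\partial$ for the derivative in $A$ in the direction $\xi\otimes\xi$, we obtain
\be\label{series}
\sum_{\ell\in\hbar\Gamma}e^{-(p,\ell)}\int_O\chi(z)^2\,e_{\ell,A}(z)\,\partial^2\Psi(z+\ell,A)\,dz=0,
\ee
with positive functions $e_{\ell,A}$ independent of $p$.

These operations are justified by dominated convergence. All the matrices under the square roots have real part at least $1/2$, hence bounded inverses. So all the integrands are dominated by constant multiples of the moduli of the integrands in (\ref{cartan}) for the potential $\re k+|Y|^2/4$.

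The series (\ref{series}) converges absolutely for $p$ near $0$. Continuing it analytically to imaginary $p$ gives a vanishing Fourier series, so every coefficient is zero. Since $\chi$ is arbitrary, $\partial^2\Psi(z,A)=0$ for $z\in O$ and $A$ near $1$. Now
$$
\partial^2\sqrt{\det(A+S)}=-\tfrac14\big((A+S)^{-1}\xi,\xi\big)^2\sqrt{\det(A+S)}.
$$
For distinct $S$, the polynomials $A\mapsto\det(A+S)$ are irreducible and pairwise non-proportional. Their square roots are therefore linearly independent over the field of rational functions of $A$. Hence the total coefficient of each $\sqrt{\det(A+S)}$ in $\Psi(z,A)$ vanishes, which is the assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{maximal}]
Let $\mathcal A$ be the span of $P$ and all its derivatives. By the theorems of Chevalley and Steinberg \cite{St}, $\dim\mathcal A=|W|$ and $\C[\T]=\mathcal A\otimes\C[\T]^W$.

For regular $\nu$, the translates $P(w^{-1}\nu+\cdot)$ form a basis of $\mathcal A$. Indeed, differentiating a linear relation among them gives $\sum_wc_wR(w^{-1}\nu)=0$ for all $R\in\mathcal A$. The same then holds for all polynomials $R$, so every $c_w$ is zero. Thus, for $0\neq R\in\mathcal A$, we can write
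\be\label{expand}
R(z)=\sum_wc_w(\nu)\,P(w^{-1}\nu+z).
\ee
By Cramer's rule, the $c_w$ are rational functions with numerators of degree at most $|W|\deg P$. Since $c_w(\nu)=c_1(w^{-1}\nu)$, none of them is identically zero. The set $\Lambda$ is Zariski dense in $\T$, so no nonzero polynomial of degree at most $|W|^2\deg P$ vanishes on a sufficiently large finite subset $\Lambda_0\subset\Lambda$. Consequently:
\begin{quote}
$(*)$ for every nonzero $R\in\mathcal A$, there is $\nu\in\Lambda_0$ for which all the coefficients in (\ref{expand}) are nonzero.
\end{quote}

Inside the set given by lemma \ref{atoms}, take a ball on which any two of the continuous functions $S_{\mu w}$, $(\mu,w)\in\Lambda_0\times W$, agree either everywhere or nowhere. Such balls have dense union. Agreement partitions $\Lambda_0\times W$ into classes. We have
$$
\nabla_zD_k(\mu,\mu+wz)=S_{\mu w}(z)\,z,
$$
so within a class $\mathcal C$ the functions $e^{-D_k(\mu,\mu+wz)}$ are nonzero constant multiples of one another. By lemma \ref{atoms}, there are nonzero constants $c_{\mu w}$ such that
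$$
R_{\mathcal C}(z)=\sum_{w:\,(\mu,w)\in\mathcal C}c_{\mu w}\,P(w^{-1}\mu+z)
$$
is independent of $\mu\in\Lambda_0$.

By linear independence, $R_{\mathcal C}\neq0$. Hence every class meets $\{\mu\}\times W$ for every $\mu\in\Lambda_0$. On the other hand, by $(*)$, every class contains $\{\nu\}\times W$ for some $\nu\in\Lambda_0$. So there is only one class. By density, and since $\Lambda_0$ is arbitrarily large, $(k|_\T)''(\mu+z)$ is independent of $\mu\in\Lambda$ for all $z$. As $\Lambda-\Lambda=\hbar\Gamma$, we conclude that $f\in\cP$.
\end{proof}

\section{Unitarity of the BKS pairing map along Mabuchi geodesics}\label{s4}

All potentials in this section are real.

\subsection{Rays issuing from the vertical polarization}

\begin{theorem}\label{rays}
Fix $\hbar>0$, a real potential $h$ and a nonempty open interval $I\subset\R_+$.
\begin{enumerate}
\item[(i)] The maps $B_{sh,s'h}$, $s,s'\in I$, are unitary if and only if $h$ is quadratic.
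\item[(ii)] If they are unitary up to scale, then there is a quadratic potential $q$ such that $h-q$ is bounded and vanishes on $\Lambda$. In that case (\ref{U}) and (\ref{main}) hold on the whole ray.
\end{enumerate}
\end{theorem}

The proof rests on a rigidity property of convex functions. Call $\cO\subset V$ a \emph{net} if the distance to $\cO$ is a bounded function on $V$.

\begin{lemma}\label{net}
Let $h$ be real and admissible on $V$, and let $\cO$ be a net. Suppose that $Z(sh;\mu)=c(s)$ for all $\mu\in\cO$ and $s>0$.
\begin{enumerate}
\item[(a)] There is a quadratic $q$ with $q''>0$ such that $h-q$ is bounded and vanishes on $\cO$.
\item[(b)] If $c\equiv1$, then $h=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We study the limit $s\to0$, using a truncation as in Lindeberg's central limit theorem. Fix $\mu_0\in\cO$, and regard $D=D_h(\mu_0,\cdot)\geq0$ as a function of $X$ by (\ref{Dphi}). Define
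$$
\cN(s)=\int e^{-sD}dm_h,\qquad d\nu_s=\frac{e^{-sD}\,dm_h}{\cN(s)}.
$$
By lemma \ref{basic}, $\cN(s)$ is bounded by a power of $1/s$ as $s\to0$. Hence there is a sequence $s_j\to0$ with
\be\label{doubling}
\cN(s_j/2)\leq C\,\cN(s_j).
\ee

Put $h_s(\mu)=h(\mu)+s^{-1}\log\big(Z(sh;\mu)/c(s)\big)$. Then
\be\label{mgf}
\int e^{s(\xi,X)}d\nu_s=\exp\big(s\,h_s(\mu_0+\xi)-s\,h_s(\mu_0)\big).
\ee
So $h_s$ is convex, and it agrees with $h$ on $\cO$. Every ball lies in the convex hull of finitely many points of $\cO$. Thus the $h_s$ are locally bounded above uniformly in $s$, and then also below, because $h_s(\mu_0)$ is fixed. Applying (\ref{mgf}) to positive and negative multiples of the coordinate vectors gives, for every $R>0$,
\be\label{cosh}
\int\big(\cosh(Rs|X|)-1\big)\,d\nu_s\leq C_R\,s,\qquad 0<s\leq1.
\ee

We claim that, for each $\xi$,
\be\label{lindeberg}
\frac1s\int|sX|^3e^{|\xi||sX|}\,d\nu_s\to0\qquad\text{along }s=s_j.
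\ee
Let $0<\varepsilon<1$. By (\ref{cosh}), the region $|sX|\leq\varepsilon$ contributes at most $C\varepsilon$. On its complement, use $d\nu_s\leq Ce^{-sD/2}d\nu_{s/2}$, which follows from (\ref{doubling}), and apply (\ref{cosh}) with $s/2$ in place of $s$. That region contributes at most
$$
C\sup_{|X|>\varepsilon/s}e^{-sD(X)/2}.
$$
This tends to zero because $D$ is superlinear, and (\ref{lindeberg}) follows.

Expanding the exponentials in (\ref{mgf}), we obtain, along $s=s_j$,
$$
h_s(\mu_0+\xi)-h(\mu_0)=\int(\xi,X)\,d\nu_s+\frac s2\int(\xi,X)^2d\nu_s+o(1).
$$
The quadratic polynomials on the right are pointwise bounded. So a subsequence of $h_{s_j}$ converges pointwise to a convex quadratic $q$, and $q=h$ on $\cO$.

Every $Y\in V$ is a convex combination of points of $\cO$ within a fixed distance of $Y$. This gives $h\leq q+C$. Choosing $\mu\in\cO$ within a fixed distance of $Y$, we then get
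$$
h(Y)\geq2h(\mu)-h(2\mu-Y)\geq q(Y)-C'.
$$
Thus $h-q$ is bounded, and $q''>0$ since $h$ is superlinear.

(b) After subtracting an affine function and changing the inner product, we may assume that $q=|Y|^2/2$. Then $\varphi=|X|^2/2+u$ with $u$ bounded. By convexity, $\nabla\varphi(X)-X$ is bounded. So by (\ref{CS}) the unit balls have uniformly bounded $m_h$-measure. Let $\gamma_s(X)=(s/2\pi)^{n/2}e^{-s|X|^2/2}$ and
$$
E(s,\mu)=\int\gamma_s(\mu-X)\,e^{-su(X)}\,dm_h(X)-1,\qquad 0<s\leq1.
$$
For $\mu\in\cO$ we have $h(\mu)=|\mu|^2/2$, so $E(s,\mu)=Z(sh;\mu)-1=0$. Also $|\nabla_\mu^NE|\leq C_Ns^{N/2}$, and every derivative of $E$ in $(s,\mu)$ is bounded by a power of $1/s$, uniformly in $\mu$.

We use a standard estimate for functions with scattered zeros (cf.\ \cite{NWW}). On a ball of radius $R$, polynomials $p$ of degree less than $N$ satisfy $\sup|\nabla p|\leq C_NR^{-1}\sup|p|$. So, for a large $R$ depending only on $N$ and $\cO$, the supremum of $|p|$ on such a ball is at most twice its supremum on the points of $\cO$ in the ball. Applying this to the Taylor polynomial of $E(s,\cdot)$ at the center gives
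$$
\sup_\mu|E(s,\mu)|\leq C_N'\sup_\mu|\nabla_\mu^NE(s,\mu)|\leq C''_N\,s^{N/2}
\qquad\text{for every }N.
$$
By interpolation with the bounds on higher derivatives, every derivative of $E$ is also $O(s^N)$ for all $N$.

The operator $L=\partial_s+\frac1{2s^2}\Delta_\mu$ annihilates $\gamma_s(\mu-X)$. Therefore
$$
(L^2E)(s,0)=\int\gamma_s(X)\,u(X)^2\,e^{-su(X)}\,dm_h(X).
$$
Unless $u\equiv0$, the right side is at least a positive multiple of $s^{n/2}$. Hence $u\equiv0$ and $h=q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rays}]
The set $\cO=\Ad_K\Lambda$ is a net in $\K$, and $Z(sh;\cdot)$ is invariant. Suppose that the maps are unitary. By corollary \ref{criterion}, for $\mu\in\cO$ the function $\log Z(sh;\mu)$ is affine in $s\in I$. It is analytic on $\R_+$ and tends to $0$ at infinity, so it vanishes. By lemma \ref{net}(b), $h$ is quadratic. The converse is contained in theorem \ref{periodic}.

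For (ii), the same argument applies to $\log Z(sh;\mu)-\log Z(sh;\mu')$ with $\mu,\mu'\in\cO$. We conclude by lemma \ref{net}(a) and proposition \ref{formula}. The polynomial $q$ is invariant because $q\circ\Ad_x-q$ is bounded and vanishes on $\cO$.
\end{proof}

\begin{remark}
In (ii), $h$ need not lie in $\cP$. Take $K=U(1)$, so that $\Lambda=\ell\,\mathbb Z$ for some $\ell>0$, and $h=Y^2/2+\varepsilon\sin(\pi Y/\ell)$. The reflections in the points $\pm\ell/2$ preserve $h''$, and they generate a group which is transitive on $\Lambda$. So $Z(sh;\cdot)$ is constant on $\Lambda$.
\end{remark}

The interval in theorem \ref{rays}(i) cannot be replaced by a finite set.

\begin{proposition}\label{finite}
Let $\dim K>0$. For every $\hbar>0$ and every finite set $I\subset[0,\infty)$, there is a non-quadratic real $h\in\cP$ such that $B_{sh,s'h}$ is unitary for all $s,s'\in I$.
\end{proposition}

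\begin{proof}
Let $\tau_1,\dots,\tau_N$ be the distinct nonzero numbers $(s+s')/\hbar$. By theorem \ref{periodic}, it suffices to solve $Z(\tau_ih)=1$ for all $i$, with $h|_\T=|Y|^2/2+u(Y-\hbar\rho)$. Let $\xi\neq0$ satisfy $(\xi,\hbar\Gamma)\subset2\pi\mathbb Z$, and put $a=|\xi|^2/2$. A Gaussian integration shows that the derivative of $Z(\tau h)$ at $u=0$, in the direction $|W|^{-1}\sum_w\cos(w\xi,\cdot)$, is
$$
(\tau+a)\,e^{-a/\tau}-\tau.
$$
For $\tau=\tau_1,\dots,\tau_N$, these functions of $a$ are linearly independent on any sequence tending to infinity. So the differential of $u\mapsto(Z(\tau_ih))_i$ is surjective on some $(N+1)$-dimensional span of such directions. The implicit function theorem gives small nonzero solutions $u$.
\end{proof}

\subsection{Unitarity for all values of Planck's constant}

The family of \cite{FMMN2} does not depend on $\hbar$, and its pairing maps are unitary for every $\hbar$. We now classify the geodesics with this property.

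\begin{theorem}\label{geod}
Let $h_t=h+tv$, $0\leq t\leq1$, be real potentials. Assume either that the center of $K$ has dimension at most one, or that $v$ is convex. The following are equivalent.
\begin{enumerate}
\item[(i)] The maps $B_{h_th_{t'}}$ are unitary up to scale for all $t,t'$ and all $\hbar>0$.
\item[(ii)] They are unitary for all $t,t'$ and all $\hbar>0$.
\item[(iii)] There is a decomposition into ideals $\K=\K_1\oplus\K_2$ such that, up to affine functions,
$$
h_t(Y_1+Y_2)=q_t(Y_1)+k(Y_2),\qquad Y_i\in\K_i,
$$
with $q_t$ quadratic and $k$ independent of $t$.
\end{enumerate}
In particular, if $\K$ is simple and $v$ is not constant, these conditions hold if and only if $h_t=s_t|Y|^2/2$ up to additive constants.
\end{theorem}

Note that $v$ is convex whenever the geodesic extends to all $t\geq0$. On rays issuing from the vertical polarization, a single pair is enough.

\begin{theorem}\label{pair}
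Let $h$ be a real potential and $0\leq s_0<s_1$. Then $B_{s_0h,s_1h}$ is unitary up to scale for every $\hbar>0$ if and only if $h$ is quadratic.
\end{theorem}

We need two auxiliary lemmas. The first one passes from the discrete set $\Lambda$ to all of $\K$. For a real potential $h$, set
\be\label{G}
G_h(\mu,s)=\frac{\int e^{s(\mu,X)-s\varphi}\,dm_h}{\int e^{-s\varphi}\,dm_h}
=e^{s(h(\mu)-h(0))}\,\frac{Z(sh;\mu)}{Z(sh;0)}.
\ee
The middle expression is an entire function of $\mu\in\K_\C$. For $h=0$ we put $G_h=1$.

\begin{lemma}\label{allmu}
Let $h_0,h_1$ be real potentials, where we also allow $h_0=0$, and let $h_{1/2}$ be their mean. If $B_{h_0h_1}$ is unitary up to scale for every $\hbar>0$, then $G_{h_{1/2}}^2=G_{h_0}G_{h_1}$ on $\K_\C\times\R_+$.
\end{lemma}

\begin{proof}
Let $\widehat m_t$ be the lift of $m_{h_t}$ to the graph of the Legendre transform of $h_t$, in $\K\times\R$ with coordinates $(X,T)$. If $h_0=0$, let $\widehat m_0$ be the unit mass at the origin. Put
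$$
F_t(\xi,s)=\int e^{(\xi,X)-sT}\,d\widehat m_t .
$$
Corollary \ref{criterion}, with $\hbar=2/s$, shows that
\be\label{cross}
F_{1/2}(\xi,s)^2\,F_0(2\rho,s)\,F_1(2\rho,s)-F_0(\xi,s)\,F_1(\xi,s)\,F_{1/2}(2\rho,s)^2
\ee
vanishes for all $s>0$ and all $\xi=2(\lambda+\rho)$ with $\lambda$ dominant.

The function (\ref{cross}) is the Laplace transform of a real $\Ad$-invariant measure $\nu$ on $\K\times\R$, a difference of two convolutions. Its restriction to each set $\{T\leq T_0\}$ has compact support. By uniqueness for the Laplace transform in $s$, and by (\ref{kirillov}),
$$
\int_{T\leq T_0}\chi_\lambda(e^{2iX})\,\eta(X)\,d\nu=0\qquad\text{for all }\lambda\text{ and }T_0.
$$
The real functions $\chi_\lambda(e^{2iX})$ span an algebra which contains $1$ and separates adjoint orbits, and $\eta>0$ on $\K$. By the Stone-Weierstrass theorem, the projection to $\K$ of $\nu|_{\{T\leq T_0\}}$ vanishes for every $T_0$. Thus $\nu=0$. So $F_{1/2}^2/(F_0F_1)$ is independent of $\xi$, which is the assertion.
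\end{proof}

\begin{proof}[Proof of theorem \ref{pair}]
The ``if'' part follows from theorem \ref{periodic}. For the converse, fix $\mu\in\K$ and let $\phi(s)=\log Z(sh;\mu)-\log Z(sh;0)$. By lemma \ref{allmu},
$$
2\phi\Big(\frac{s_0+s_1}2\,s\Big)=\phi(s_0s)+\phi(s_1s).
$$
Also $\phi(s)\sim\sum_{j\geq1}\phi_js^{-j}$ as $s\to\infty$.

If $s_0=0$, then $\phi(2s)=2\phi(s)$, and so $\phi=0$. If $s_0>0$, strict convexity of $s^{-j}$ forces every $\phi_j$ to vanish. Then $M(s)=\sup_{s'\geq s}|\phi(s')|$ decays faster than any power of $1/s$. It satisfies $M(s)\leq3M(as)$ with $a=(s_0+s_1)/(2s_0)>1$, and iteration gives $\phi=0$. In both cases lemma \ref{net}(a) applies with $\cO=\K$.
\end{proof}

For the second lemma, let $g$ be real and admissible on $V$, and let $a>0$ be smooth. Assume that the image of $a\sqrt{\det g''}\,dY$ under $\nabla g$ is tempered. Laplace's method gives
\be\label{I}
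I(s;\mu)=\Big(\frac s{2\pi}\Big)^{n/2}\int_Ve^{-sD_g(\mu,Y)}\,a\sqrt{\det g''}\,dY\ \sim\ \sum_{j\geq0}A_j[g,a](\mu)\,s^{-j}.
\ee
Here $A_0=a$, and $A_j$ is a universal polynomial in $(g'')^{-1}$, the derivatives of $g$ of orders $3$ to $2j+2$, and the derivatives of $a$ of order at most $2j$. It is linear in $a$, and it satisfies
\be\label{homog}
A_j[\tau g,a]=\tau^{-j}A_j[g,a].
\ee

\begin{lemma}\label{weighted}
If $A_j[g,a]/a$ is constant for every $j$, then $a$ is constant and $g$ is quadratic.
\end{lemma}

\begin{proof}
We first show that $g$ and $a$ are real analytic. Let $\Box=\frac12\sum g^{il}\partial_i\partial_l$, where $(g^{il})=(g'')^{-1}$ is frozen at $\mu$. A homogeneous polynomial $u$ of degree $2j$ has mean $\Box^ju/j!$ for the Gaussian with covariance $(g^{il})$. A Taylor term $u$ of $g$ of degree $2j+2$ contributes $-(2j+1)u$ to $-D_g$ and, to first order, $\Box u$ to $\log\sqrt{\det g''}$. Hence
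$$
A_j=\frac1{j!}\,\Box^ja-\frac{j}{(j+1)!}\,a\,\Box^{j+1}g+\cdots,
$$
where the omitted terms contain only derivatives of lower order of each unknown.

The equations $A_1=c_1a$, $A_2=c_2a$ thus form an analytic nonlinear system for $(a,g)$. Its linearization has the Douglis-Nirenberg principal symbol
$$
\begin{pmatrix}\zeta&-a\zeta^2/2\\ \zeta^2/2&-a\zeta^3/3\end{pmatrix},
\qquad\zeta=-\tfrac12\sum g^{il}\xi_i\xi_l .
$$
The determinant is $-a\zeta^4/12$, so the system is elliptic. Smooth solutions of analytic nonlinear systems which are elliptic in this sense are real analytic \cite{Mo}.

The analytic function $D_g(\mu,\cdot)$ is proper, and its only critical point is the nondegenerate minimum at $\mu$. By the analytic Morse lemma near $T=0$, and by the gradient flow for $T>0$,
$$
\int_{D_g(\mu,Y)\leq T}a\sqrt{\det g''}\,dY=T^{n/2}\,\Phi_\mu(T)
$$
with $\Phi_\mu$ analytic on $[0,\infty)$. The Taylor coefficients of $\Phi_\mu$ at $0$ are fixed nonzero multiples of the $A_j(\mu)$. Hence $\Phi_\mu/a(\mu)$ is independent of $\mu$, and so $I(s;\mu)=c(s)\,a(\mu)$ exactly, for all $s>0$.

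Fix $\mu_0$. Define $D$, $\cN$, $\nu_s$ and $s_j$ as in the proof of lemma \ref{net}, using the image of $a\sqrt{\det g''}\,dY$ in place of $m_h$. Then
$$
\int e^{s(\xi,X)}d\nu_s=e^{s(g(\mu_0+\xi)-g(\mu_0))}\,\frac{a(\mu_0+\xi)}{a(\mu_0)}.
$$
For $0<\varepsilon<1/2$ we have $(\xi,X)\leq\varepsilon D+C_\varepsilon$. By Jensen's inequality, the left side is at most $e^{sC_\varepsilon}(\cN(s/2)/\cN(s))^{2\varepsilon}$. Let $s=s_j\to0$ and then $\varepsilon\to0$. By (\ref{doubling}), we get $a(\mu_0+\xi)\leq a(\mu_0)$. Since $\mu_0$ and $\xi$ are arbitrary, $a$ is constant. Now lemma \ref{net}(a) applies with $\cO=V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{geod}]
If (iii) holds, multiplicativity shows that $Z(sh_t;\mu)$ is independent of $t$. Corollary \ref{criterion} then gives (ii), which implies (i). Now assume (i). By lemma \ref{allmu}, for all $\mu\in\K$ and $s>0$,
\be\label{affine}
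\log G_{h_t}(\mu,s)\ \text{ is an affine function of the dyadic number }t\in[0,1].
\ee

\emph{Step 1: $v$ is real analytic.} For $N$ a power of $2$, (\ref{affine}) gives $G_{h_{1/N}}^N=G_{h_0}^{N-1}G_{h_1}$ on $\K_\C$. At each point, the difference of the vanishing orders of $G_{h_0}(\cdot,s)$ and $G_{h_1}(\cdot,s)$ is therefore divisible by every such $N$. So these functions have the same divisor, and
$$
G_{h_1}=e^{s\beta_s}\,G_{h_0},\qquad\beta_s\text{ entire},\quad\beta_s(0)=0.
$$

Let $s\to\infty$ through the integers. On $\K$, the convex functions $s^{-1}\log G_{h_t}$ converge to $h_t-h_t(0)$ by (\ref{G}), hence locally uniformly. We have $|G_{h_t}(\mu,s)|\leq G_{h_t}(\re\mu,s)$. So the plurisubharmonic functions $s^{-1}\log|G_{h_t}|$ are bounded above on each ball, uniformly in $s$. They vanish at $0$, so by the submean inequality they are bounded in $L^1_{\rm loc}$. The same then holds for the pluriharmonic functions $\re\beta_s$, and $\{\beta_s\}$ is a normal family. Any limit is an entire extension of $v-v(0)$.

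\emph{Step 2: the kernel of $v''$.} Let $\fb=\bigcap_Y\ker v''(Y)$, which is an ideal of $\K$. We claim that $\ker v''(Y)=\fb$ on a dense open set. By analyticity, it suffices to find one such point.

Near a point $Y$ where $v''$ has maximal rank, the image of $\nabla v$ is a submanifold. Along a fiber of $\nabla v$, the tangent space $\ker v''$ is the normal space to this submanifold at one fixed point. So the fibers are locally affine, a classical observation (cf.\ \cite{HN}). By analyticity, if $\xi\in\ker v''(Y)$, then $\nabla v$ is constant on the whole line $Y+\R\xi$.

If $v$ is convex, comparison with its tangent planes along this line shows that $(\nabla v,\xi)$ is constant on $\K$. Thus $\xi\in\fb$, and the claim holds.

Suppose instead that the center $\fz$ of $\K$ has dimension at most one. If $(\alpha,\nabla v)$ vanishes identically on $\T$ for a root $\alpha$, then by invariance the simple ideal containing $\alpha$ lies in $\fb$. Take a regular $Y\in\T$ of maximal rank such that $(\alpha,\nabla v(Y))\neq0$ for all the remaining roots. These points are dense in $\T$.

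Let $\xi\in\T\cap\ker v''(Y)$ and suppose that $(\alpha,\xi)\neq0$. The line $Y+\R\xi$ meets the wall of $\alpha$, where $(\alpha,\nabla v)=0$. So $(\alpha,\nabla v(Y))=0$, and the simple ideal of $\alpha$ lies in $\fb$. Together with (\ref{blocks}), this gives
$$
\fb\subset\ker v''(Y)\subset\fb+\fz.
$$
If the first inclusion were strict for all such $Y$, then $\fz$ would lie in all these kernels. It would then lie in $\fb$, a contradiction. This proves the claim.

\emph{Step 3: a partial Legendre transform.} Write $Y=(y,z)\in\fa\oplus\fb$, where $\fa=\fb^\perp$. After subtracting a linear function, $v=v(y)$, and its Hessian on $\fa$ is invertible on a dense open set $\fa_0$. We may assume that $\fa\neq0$. For $b\in\fb$, define
$$
g^b(y)=\min_z\big(h(y,z)-(b,z)\big),\qquad a^b(y)=(\det h_{zz})^{-1/2},
$$
where the Hessian $h_{zz}$ in the variable $z$ is evaluated at the minimizer. The functions $g^b+tv$ are admissible on $\fa$, and their Hessians are the Schur complements of $h_{zz}$ in $h_t''$.

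In the coordinates $(y,b)$, where $b=\nabla_zh$, and for $\mu=(\mu_1,\mu_2)$, we have
\begin{align*}
\sqrt{\det h_t''}\,dy\,dz&=a^b\sqrt{\det(g^b+tv)''}\,dy\,db,\\
D_{h_t}(\mu,Y)&=D_{g^b+tv}(\mu_1,y)+\mathcal E(\mu,b),
\end{align*}
with $\mathcal E(\mu,b)=h(\mu)-g^b(\mu_1)-(b,\mu_2)$. The function $\mathcal E(\mu,\cdot)$ is independent of $t$, and it has a nondegenerate minimum $0$ at $b=\nabla_zh(\mu)$.

Let $\mathcal L_\mu[\,\cdot\,]$ denote the formal Laplace expansion of
$(s/2\pi)^{\dim\fb/2}\int e^{-s\mathcal E(\mu,b)}(\,\cdot\,)\,db$ at this minimum. Its leading term is a positive multiple of evaluation at $b=\nabla_zh(\mu)$. Localizing near $Y=\mu$ and integrating first in $y$, we obtain
\be\label{iterated}
Z(sh_t;\mu)\sim\mathcal L_\mu\Big[\sum_jA_j[g^b+tv,a^b](\mu_1)\,s^{-j}\Big].
\ee

Let $\mu_1\in\fa_0$. The coefficients in (\ref{iterated}) are rational functions of $t$. By (\ref{homog}),
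$$
A_j[g^b+tv,a^b]=t^{-j}A_j[v+g^b/t,a^b].
$$
For $j\geq1$ this tends to zero as $t\to\infty$, with all its derivatives in $b$. So the series (\ref{iterated}) tends coefficientwise to $\mathcal L_\mu[a^b(\mu_1)]$.

Fix a second point $\mu'\in\fa_0\times\fb$. Each coefficient in the expansion of $\log Z(sh_t;\mu)-\log Z(sh_t;\mu')$ is a rational function of $t$ with a finite limit at infinity. By (\ref{affine}) it is affine, hence constant. Consequently there is a formal series $c_t(s)$, independent of $\mu$, such that
$$
\mathcal L_\mu\Big[\sum_jA_j[g^b+tv,a^b](\mu_1)\,s^{-j}-c_t(s)\,a^b(\mu_1)\Big]=0 .
$$
For fixed $\mu_1$, the point $\nabla_zh(\mu)$ ranges over all of $\fb$ as $\mu_2$ varies. By induction on the power of $1/s$, every coefficient of the series in brackets vanishes for all $b$. By density of $\fa_0$, each quotient $A_j[g^b+tv,a^b]/a^b$ is constant on $\fa$.

Since $m_{h_t}$ is tempered, Fubini's theorem shows that its slices are tempered for almost every $b$. These slices are the measures required in (\ref{I}). By lemma \ref{weighted}, $g^b$ and $g^b+v$ are quadratic for almost every $b$, and hence for every $b$ by continuity. In particular, $v$ is quadratic.

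\emph{Step 4: the splitting.} Write
$$
g^b(y)=\tfrac12(H(b)y,y)+(l(b),y)+e(b).
$$
For each $y$, this is a concave function of $b$. Scaling $y$ shows that $(H(b)y,y)$ is concave. It is nonnegative on all of $\fb$, so it is constant. Scaling again, $(l(b),\pm y)$ are both concave, so $l(b)=l_0+Mb$ with $M$ linear. The map $M$ is equivariant because $h$ is invariant. Inverting the partial Legendre transform, we find
$$
h(y,z)=\sup_b\big(g^b(y)+(b,z)\big)=\tfrac12(Hy,y)+(l_0,y)+k(z+M^Ty),
$$
where $k(z)=\sup_b(e(b)+(b,z))$. This is (iii), with $\K_1=\{(y,-M^Ty):y\in\fa\}$ and $\K_2=\fb$.
\end{proof}

As a final remark, we list what is not settled here. We do not know whether theorem \ref{geod} holds for non-convex $v$ when the center has dimension at least two. Nor do we know whether it suffices to assume (i) for the two endpoints, except in the case of theorem \ref{pair}. For a single value of $\hbar$, we have classified the geodesics with unitary pairing maps only among those issuing from the vertical polarization.

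\end{document}
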